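\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
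\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fsupp}{fsupp}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{Thick ideals of rational global spectra and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study thick tensor ideals of compact rational global spectra, or equivalently of perfect complexes of global representations, for a family $\cU$ of finite groups. When all groups in $\cU$ are nilpotent, we compute the Balmer spectrum and classify the thick ideals. The primes correspond to pro-$\cU$ groups, two of which are identified when they have the same finite quotients. This settles the open case of finite abelian $p$-groups, and it also covers the family of all finite $p$-groups.

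We then show that nilpotence is the exact limit of such a classification. Suppose that $\cU$ is closed under subgroups, quotients and products and contains a non-nilpotent group; for instance, $\cU$ may consist of all finite groups. Then vanishing at finite or profinite groups does not determine thick ideals, and the spectrum depends on the field of coefficients.

Both halves rest on continuity arguments, the first in the group and the second in the coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is about the classification of compact rational global spectra up to thick tensor ideals. A global spectrum for a family $\cU$ of finite groups is a compatible system of genuine $G$-spectra, one for each $G\in\cU$. Rationally, such systems are modelled by the derived category $\sfD(\cU)$ of global representations, whose compact part we denote by $\sfK(\cU)$. We have three goals:
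\begin{itemize}
\item Compute the Balmer spectrum of $\sfK(\cU)$ for every family of nilpotent groups, with no bound on rank, exponent or class.
\item Deduce a thick subcategory theorem for these families, in which a compact object is classified by the finite groups at which it is non-zero.
\item Decide whether the same theorem holds for the family of all finite groups. It does not, and among multiplicative global families we find exactly where it stops.
\end{itemize}

\subsection*{Context}

For a finite group $G$, the thick ideal generated by a compact rational $G$-spectrum depends only on which geometric fixed points vanish. Balchin, Barnes and Barthel \cite{BBB} extended this to profinite groups. Their guiding idea is \emph{continuity}. Every compact object is defined at a finite stage, so fixed point functors extend to the limit, and the spectrum is recovered from the finite stages by a theorem of Gallauer \cite{Gal}. A similar passage to the limit underlies the work of Balmer and Gallauer on Artin motives \cite{BG}.

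Global homotopy theory \cite{Sch} lets the group vary. By work of Schwede \cite[\S4.5]{Sch} and Wimmer \cite{Wim}, geometric fixed points identify rational global spectra for a global family $\cU$ of finite groups with the tt-category $\sfD(\cU)$ over $\Q$; see also \cite{BBPSW1}. We use this identification only to interpret our results. The underlying abelian category was studied by Pol and Strickland \cite{PS}. It generalizes the category of VI-modules, which is the case of elementary abelian $p$-groups. Compact objects are rarely dualizable here, so the usual tools of rigid tt-geometry are not available.

The closest earlier work is that of Barrero, Barthel, Pol, Strickland and Williamson \cite{BBPSW1,BBPSW2}, who began the study of $\Spc(\sfK(\cU))$. They computed it for elementary abelian $p$-groups and, using continuity, for families of bounded rank such as cyclic groups and abelian $p$-groups of rank at most $r$. For the family of all finite abelian $p$-groups they showed that the spectrum has infinite Krull dimension and infinite Cantor--Bendixson rank, without determining it. To our knowledge this case has remained open, as has the question whether vanishing at groups classifies thick ideals for all finite $p$-groups or for all finite groups.

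\subsection*{Main results}

Let $k$ be a field of characteristic zero. Call a profinite group $T$ a \emph{pro-$\cU$ group} if the class $\Quot(T)$ of its finite quotients lies in $\cU$. By continuity, an object $X\in\sfK(\cU)$ can be evaluated at such a group, and
\[
\sfP_T=\{X\in\sfK(\cU)\mid X(T)\simeq 0\}
\]
is a prime ideal. For nilpotent groups there are no other primes.

\begin{thmx}[Theorems \ref{thm:primes} and \ref{thm:prism}]\label{thmx:A}
Let $\cU$ be a family of finite nilpotent groups. Every prime of $\sfK(\cU)$ is of the form $\sfP_T$. We have $\sfP_T\subseteq\sfP_{T'}$ if and only if
\begin{enumerate}
\item $\Quot(T')\subseteq\Quot(T)$, and
\item $T$ and $T'$ have the same finite $p$-quotients for each prime $p$ at which the Sylow subgroup of $T$ is finitely generated.
\end{enumerate}
The constructible topology is generated by the conditions $G\in\Quot(T)$ and $G\notin\Quot(T)$ for $G\in\cU$. These data determine $\Spc(\sfK(\cU))$.
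\end{thmx}

Write $\fsupp(X)$ for the class of finite groups $G\in\cU$ with $X(G)\not\simeq0$.

\begin{thmx}[Theorem \ref{thm:thick}]\label{thmx:B}
Let $\cU$ be a family of finite nilpotent groups. Every thick ideal of $\sfK(\cU)$ is radical, so thick ideals correspond to Thomason subsets of the space in Theorem \ref{thmx:A}. Moreover,
\[
X\in\langle Y\rangle\iff\fsupp(X)\subseteq\fsupp(Y).
\]
\end{thmx}

For $p$-groups we list the possible supports in Corollary \ref{cor:pgroups}. The abelian case is spelled out in Example \ref{ex:abelian}.

A family is \emph{multiplicative global} if it is closed under subgroups, quotients and finite products. A single non-nilpotent group in such a family changes the answer.

\begin{thmx}[Theorem \ref{thm:exotic} and Proposition \ref{prop:many}]\label{thmx:C}
Let $\cU$ be a multiplicative global family which contains a non-nilpotent group.
\begin{enumerate}
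\item There are $X,Y\in\sfK(\cU)$ such that $Y(T)\simeq0$ implies $X(T)\simeq0$ for every pro-$\cU$ group $T$, although some prime contains $Y$ and not $X$.
\item If $k$ has transcendence degree $\kappa$ over $\Q$, then $\sfK(\cU)$ has at least $2^\kappa$ primes.
\end{enumerate}
\end{thmx}

Together these results give a sharp dividing line.

\begin{thmx}[Corollary \ref{cor:dichotomy}]\label{thmx:D}
For a multiplicative global family $\cU$, the following are equivalent:
\begin{enumerate}
\item every group in $\cU$ is nilpotent;
\item $\fsupp(X)\subseteq\fsupp(Y)$ implies $X\in\langle Y\rangle$ for all $X,Y\in\sfK(\cU)$;
\item every prime of $\sfK(\cU)$ is of the form $\sfP_T$;
\item the primes $\sfP_T$ are dense in the constructible topology.
\end{enumerate}
\end{thmx}

We do not compute the spectrum for the non-nilpotent families in Theorem \ref{thmx:C}, and we prove nothing about integral global spectra.

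\subsection*{Continuity in the group}

As in \cite{BBB}, we extend evaluation functors to profinite groups and show that their behaviour is decided at a finite quotient. In unbounded rank a compact object can see infinitely many quotients of $T$, so this step is no longer formal. The new ingredient is that a surjection onto a nilpotent group can be deformed by homomorphisms into the centre. A weighted sum of these deformations is a cycle which splits off after tensoring with one generator. Minimal complexes, primes attached to profinite groups, and the search for homology classes that survive all inflations already appear in \cite{BBPSW1,BBPSW2}.

\subsection*{Continuity in the coefficients}

Groups with trivial centre admit no such deformations, and they can be used to encode directed graphs. Encoding graphs in profinite groups is an idea of Cherlin, van den Dries and Macintyre \cite{CDM}. On a directed $n$-cycle the shift operator never has eigenvalue $2$ in characteristic zero, but it does in characteristic dividing $2^n-1$. Continuity of the spectrum in the coefficient ring assembles these modular examples into a prime in characteristic zero. This step is modelled on the construction of Deligne's categories as limits in rank and characteristic \cite{Har}.

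\subsection*{Conventions}
\begin{itemize}
\item A \emph{family} is a non-empty class of finite groups closed under isomorphisms and quotients. We identify it with its countable set of isomorphism classes.
\item Homomorphisms of profinite groups are continuous. We write $\Sur(T,G)$ for the set of surjections, and $T\twoheadrightarrow G$ if this set is non-empty.
\item For a pronilpotent group $T$ and a set of primes $\pi$, we write $T=T_\pi\times T_{\pi'}$ for the Hall decomposition.
\item A \emph{thick ideal} is a thick tensor ideal, and $\langle-\rangle$ denotes the thick ideal generated by a collection of objects. Complexes are graded homologically.
\end{itemize}

\part{Pro-tt-geometry of global representations}

In this part $\cU$ is an arbitrary family. We set up the category in Section \ref{sec:global}. In Section \ref{sec:continuity} we reduce questions about thick ideals to one profinite group at a time.

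\section{Global representations}\label{sec:global}

The material of this section is known from \cite{PS,BBPSW1}. We include the short proofs.

\begin{recollection}
Regard $\cU$ as a category, with $\cU(H,G)$ the set of conjugacy classes of surjections $H\to G$. A \emph{global representation} is a functor from $\cU^{\mathrm{op}}$ to $k$-vector spaces. Tensor products are formed pointwise. The functors $e_G=k[\cU(-,G)]$ are projective generators, with $\Hom(e_G,X)=X(G)$, and $e_1$ is the unit $\unit$. They are compact generators of the derived category $\sfD(\cU)$. The compact part $\sfK(\cU)$ is the homotopy category of bounded complexes of finitely generated projectives.

For a finite-dimensional representation $V$ of $\Out(G)$, put $e_{G,V}=e_G\otimes_{k[\Out(G)]}V$. This is a finitely generated projective. The group $\Out(G)$ acts freely on $\cU(H,G)$, and two surjections lie in the same orbit exactly when they have the same kernel. In particular $c_G=e_{G,k}$ satisfies
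\[
c_G(H)=k[\cN_G(H)],\qquad \cN_G(H)=\{N\trianglelefteq H\mid H/N\cong G\}.
\]
\end{recollection}

\begin{lemma}\label{lem:tensor}
Let $A,G,H\in\cU$.
\begin{enumerate}
\item The object $e_G\otimes e_H$ is a retract of a finite sum of objects $e_W$, where $W\in\cU$ surjects onto both $G$ and $H$.
\item For a finitely generated projective $P$, the map
\[
P(A)\otimes_k e_A\longrightarrow P\otimes e_A,\qquad x\otimes[\alpha]\longmapsto\alpha^*x\otimes[\alpha]
\]
is a split monomorphism.
\item If $A\twoheadrightarrow G$, then $e_A$ is a retract of $e_G\otimes e_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ run through the subgroups of $G\times H$ which lie in $\cU$ and project onto both factors. A pair of surjections from a member of $\cU$ onto $G$ and $H$ amounts to a surjection onto exactly one such $W$. The group $G\times H$ acts on $\bigoplus_W e_W$ by conjugation, with coinvariants $e_G\otimes e_H$. Averaging splits the quotient map.

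(2) By naturality we may take $P=e_G$. The map is then injective on bases. Its image is spanned by the pairs $[\gamma]\otimes[\alpha]$ with $\ker\alpha\subseteq\ker\gamma$. Both this condition and its negation are preserved by precomposition with a surjection, so the other pairs span a complementary subfunctor.

(3) Apply (2) to $P=e_G$, for which $P(A)\neq0$.
\end{proof}

By part (1), $\sfK(\cU)$ is a tt-category.

The algebra $\End(e_G)$ is the semisimple group algebra of $\Out(G)$. So $e_{G,V}$ has a division ring of endomorphisms when $V$ is simple, and by Krull--Schmidt every finitely generated projective is a sum of such objects. We say that $G$ \emph{occurs} in a complex of projectives if some term has a non-zero summand $e_{G,V}$. A bounded complex, with its terms decomposed in this way, is \emph{minimal} if all components $e_{G,V}\to e_{G,V'}$ of its differential vanish.

\begin{lemma}\label{lem:minimal}
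Every bounded complex of finitely generated projectives is homotopy equivalent to a minimal complex in which no new groups occur.
\end{lemma}

\begin{proof}
If $V$ and $V'$ are simple, a non-zero component $e_{G,V}\to e_{G,V'}$ is an isomorphism. Gaussian elimination removes its source and target. Repeat until no such component remains.
\end{proof}

\section{Continuity in the group}\label{sec:continuity}

We now attach a prime to each pro-$\cU$ group, and a family of groups to each proper thick ideal. First we recall the facts about spectra that we need. None of them requires rigidity.

\begin{recollection}\label{rec:spc}
Let $\sfK$ be an essentially small tt-category. Its spectrum is a spectral space \cite{BKS}. By \cite[Propositions 2.9 and 2.14, Theorem 4.10]{Bal}:
\begin{itemize}
\item $\sfQ$ is a specialization of $\sfP$ if and only if $\sfQ\subseteq\sfP$;
\item the sets $\supp(X)=\{\sfP\mid X\notin\sfP\}$ are exactly the closed sets with quasi-compact complement;
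\item radical thick ideals correspond to Thomason subsets.
\end{itemize}
The constructible topology is compact Hausdorff. A subset is closed, Thomason, or of the form $\supp(X)$ if and only if it is closed under specialization and is, respectively, closed, open, or clopen in the constructible topology \cite[Chapter 1]{DST}. As in \cite{BBB}, we call the constructible topology together with the inclusion order the \emph{prism} of $\sfK$.
\end{recollection}

\subsection{Profinite groups and directed families}

\begin{definition}
For a pro-$\cU$ group $T$ and $X\in\sfK(\cU)$, let
\[
X(T)=\colim_N X(T/N),
\]
where $N$ runs through the open normal subgroups of $T$. This is a tt-functor to $\sfD(k)$, so its kernel $\sfP_T$ is prime. Note that $e_G(T)\neq0$ if and only if $T\twoheadrightarrow G$, and that $c_G(T)$ has as a basis the set $\cN_G(T)$ of open normal subgroups with quotient isomorphic to $G$.
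\end{definition}

\begin{definition}
A family is \emph{directed} if any two of its members are quotients of a third. Let $\Dir(\cU)\subseteq\{0,1\}^{\cU}$ be the set of directed subfamilies of $\cU$, with the product topology. For a proper thick ideal $\sfI$ of $\sfK(\cU)$, put
\[
\cV(\sfI)=\{G\in\cU\mid e_G\notin\sfI\}.
\]
\end{definition}

\begin{lemma}\label{lem:directed}
Let $\sfI$ be a proper thick ideal.
\begin{enumerate}
\item $\cV(\sfI)$ is a family. It is directed if $e_A\otimes e_B\notin\sfI$ for all $A,B\in\cV(\sfI)$, and in particular if $\sfI$ is prime.
\item The directed subfamilies of $\cU$ are the classes $\Quot(T)=\cV(\sfP_T)$ for pro-$\cU$ groups $T$.
\item The map $\cV\colon\Spc(\sfK(\cU))\to\Dir(\cU)$ is surjective, and it is continuous for the constructible topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:tensor}(1) and (3). For (2), $\Quot(T)$ is clearly directed. Conversely, a directed family is countable, so it has a cofinal tower of surjections $\cdots\to G_2\to G_1$. It then equals $\Quot(\lim G_n)$. Part (3) follows from (2) and the fact that each $\supp(e_G)$ is constructible.
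\end{proof}

\subsection{Restriction and gluing}

Restriction to a subfamily $\cV\subseteq\cU$ is a tt-functor $\sfK(\cU)\to\sfK(\cV)$. It sends $e_G$ to $e_G$ if $G\in\cV$, and to zero otherwise.

\begin{lemma}\label{lem:restrict}
Let $\sfI$ be a proper thick ideal and $\cV=\cV(\sfI)$. If $X\in\sfI$ and $Z|_\cV$ is a retract of a shift of $X|_\cV$, then $Z\in\sfI$. In particular, $Z|_\cV\simeq0$ implies $Z\in\sfI$.
\end{lemma}

\begin{proof}
For $G,H\in\cV$, the space $\Hom(e_G,e_H)$ is the same over $\cV$ and over $\cU$. So there is an exact functor $i\colon\sfK(\cV)\to\sfK(\cU)$ with $i(e_G)=e_G$. There are no non-zero maps $e_G\to e_H$ with $G\in\cV$ and $H\notin\cV$. Hence, in any bounded complex $Z$ of finitely generated projectives, the summands $e_{G,V}$ with $G\in\cV$ form a subcomplex, and this subcomplex is $i(Z|_\cV)$. The terms of the quotient complex lie in $\sfI$. Thus $Z\in\sfI$ if and only if $i(Z|_\cV)\in\sfI$. The lemma follows by applying this to $X$ and to $Z$.
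\end{proof}

\begin{lemma}\label{lem:glue}
Let $\sfI$ be a thick ideal and $A\in\cU$. If $X\in\langle\sfI,e_A\rangle$ and $X\otimes e_A\in\sfI$, then $X\in\sfI$.
\end{lemma}

\begin{proof}
The localizing subcategory $\Loc(\sfI)\subseteq\sfD(\cU)$ is a tensor ideal, and its compact objects are those of $\sfI$ by \cite[Lemma 2.2]{Nee}. Let $E\subseteq\unit$ be the subfunctor which is $k$ on the groups that surject onto $A$, and zero elsewhere. Put $L=\unit/E$. It suffices to show that $E\otimes X$ and $L\otimes X$ lie in $\Loc(\sfI)$.

The functor $E$ has a resolution by sums of objects $e_H$ with $H\twoheadrightarrow A$. For such $H$, the object $e_H\otimes X$ is a retract of $e_H\otimes e_A\otimes X\in\sfI$. So $E\otimes X\in\Loc(\sfI)$.

The objects $Z\in\sfK(\cU)$ with $L\otimes Z\in\Loc(\sfI)$ form a thick ideal. It contains $\sfI$, and it contains $e_A$ because $L\otimes e_A=0$. So it contains $X$.
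\end{proof}

The next result takes the place of noetherian induction on families.

\begin{proposition}\label{prop:reduce}
Let $\sfI$ be a thick ideal and $X\notin\sfI$. There is a proper thick ideal $\sfJ\supseteq\sfI$ such that $\cV(\sfJ)$ is directed and $X\otimes e_A\notin\sfJ$ for every $A\in\cV(\sfJ)$.
\end{proposition}

\begin{proof}
By Zorn's lemma, choose $\sfJ\supseteq\sfI$ maximal among thick ideals not containing $X$. Let $A,B\in\cV(\sfJ)$. By maximality $X\in\langle\sfJ,e_A\rangle$, so $X\otimes e_A\notin\sfJ$ by Lemma \ref{lem:glue}. Likewise $X\in\langle\sfJ,e_B\rangle$, which gives $X\otimes e_A\in\langle\sfJ,e_B\otimes e_A\rangle$. Therefore $e_B\otimes e_A\notin\sfJ$, and $\cV(\sfJ)$ is directed by Lemma \ref{lem:directed}.
\end{proof}

\part{Nilpotent families}

We now turn to nilpotent groups. Section \ref{sec:local} describes the behaviour of a compact object near a single pronilpotent group. Section \ref{sec:thick} deduces Theorems \ref{thmx:A} and \ref{thmx:B}.

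\section{The local structure at a pronilpotent group}\label{sec:local}

The aim of this section is Theorem \ref{thm:local}. It says that both the vanishing and the non-vanishing of $X(T)$ are witnessed by a single finite quotient of $T$.

\subsection{Cycles from the centre}

For a finite nilpotent group $G$, let $Z_G$ be the group of central elements of squarefree order, and put
\[
G^+=G\times Z_G.
\]
Every non-trivial normal subgroup of $G$ meets the centre non-trivially, and hence contains a subgroup of $Z_G$ of prime order.

\begin{lemma}\label{lem:cycle}
Let $G$ be nilpotent, let $\cV$ be a family containing $G^+$, and let $V$ be a non-zero representation of $\Out(G)$. There is a non-zero element $z\in e_{G,V}(G^+)$ which is killed by every map $e_{G,V}\to e_{H,V'}$ with $H\not\cong G$.
\end{lemma}

\begin{proof}
Write $Z=Z_G$. For $f\in\End(Z)$, define a surjective homomorphism
\[
\alpha_f\colon G\times Z\to G,\qquad \alpha_f(g,x)=g\,f(x).
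\]
Its kernel is $\{(f(x)^{-1},x)\mid x\in Z\}$, which determines $f$.

We claim that there are scalars $a_f\in\Q$, not all zero, whose sum over each coset of $\Hom(Z,C)$ in $\End(Z)$ vanishes, for every subgroup $C\leqslant Z$ of prime order. These are linear equations with rational coefficients, so it is enough to find a non-zero complex solution. Each Sylow subgroup $Z_p$ is an $\F_p$-vector space. The character
\[
f\longmapsto\prod_p\exp\bigl(2\pi i\,\tr(f|_{Z_p})/p\bigr)
\]
of $\End(Z)$ is non-trivial on $\Hom(Z,C)$, because this subgroup contains a projection onto $C$. Its sum over each coset therefore vanishes, which proves the claim.

Put $w=\sum_f a_f[\alpha_f]\in e_G(G^+)$. Let $\beta\colon G\to H$ be a surjection with non-trivial kernel, and choose $C\leqslant Z\cap\ker\beta$ of prime order. Then $\beta\alpha_f$ depends only on the class of $f$ modulo $\Hom(Z,C)$, so $\beta_*w=0$. Hence every map $e_G\to e_H$ with $H\not\cong G$ kills $w$. The same holds for maps to $e_{H,V'}$, which is a retract of a sum of copies of $e_H$.

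Finally choose $0\neq v\in V$ and set $z=w\otimes v$. This is the image of $w$ under a map $e_G\to e_{G,V}$, so it has the required vanishing property. It is non-zero because the $[\alpha_f]$ lie in distinct free orbits of $\Out(G)$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $X\in\sfK(\cV)$ be a non-zero minimal complex, and let $G$ have maximal order among the groups occurring in $X$. If $G$ is nilpotent and $G^+\in\cV$, then $e_{G^+}$ is a retract of a shift of $X\otimes e_{G^+}$.
\end{proposition}

\begin{proof}
Write $A=G^+$. After shifting, $X_0$ has a non-zero summand $e_{G,V}$. A non-zero map $e_{H,V'}\to e_{G,V}$ requires $H\twoheadrightarrow G$. By the choice of $G$ and minimality, the differential has no non-zero component with target $e_{G,V}$. So the projection $q\colon X\to e_{G,V}$ is a chain map.

Take $z\in e_{G,V}(A)\subseteq X_0(A)$ as in Lemma \ref{lem:cycle}. That lemma and minimality show that $z$ is a cycle. So $z\otimes[\mathrm{id}_A]$ defines a chain map $e_A\to X\otimes e_A$. Its composite with $q\otimes e_A$ is
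\[
e_A\cong kz\otimes_k e_A\longrightarrow e_{G,V}(A)\otimes_k e_A\longrightarrow e_{G,V}\otimes e_A.
\]
This is a split monomorphism by Lemma \ref{lem:tensor}(2).
\end{proof}

\subsection{The local dichotomy}

For a pronilpotent group $T$, let $\pi(T)$ be the set of primes $p$ for which the Sylow subgroup $T_p$ is finitely generated. Equivalently, $\Hom(T,\F_p)$ is finite. Thus $\pi(T)$ depends only on $\Quot(T)$.

\begin{theorem}\label{thm:local}
Let $T$ be a pronilpotent group, $\cV=\Quot(T)$, and $X\in\sfK(\cV)$.
\begin{enumerate}
\item If $X(T)\simeq0$, there is a $\pi(T)$-group $B\in\cV$ with $X\otimes e_B\simeq0$.
\item If $X(T)\not\simeq0$, there is $A\in\cV$ such that $e_A$ is a retract of a shift of $X\otimes e_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Evaluation at $T$ shows that the conclusion of (1) forces $X(T)\simeq0$, and that the conclusion of (2) forces $X(T)\not\simeq0$. So it suffices to show that one of the two conclusions holds. Write $\pi=\pi(T)$, and let $S$ be the finite set of groups occurring in $X$.

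We first freeze the primes in $\pi$. For $G\in S$, the set $\Sur(T,G_\pi)$ is finite. Let $B$ be the quotient of $T$ by the intersection of the kernels of all these surjections, as $G$ runs through $S$. Then $B$ is a finite $\pi$-group in $\cV$, and $|\Sur(B,G_\pi)|=|\Sur(T,G_\pi)|$. Given $H\in\cV$ and a surjection $\beta\colon H\to B$, choose a surjection $T\to H$. The resulting injections
\begin{equation}\label{eq:freeze}
\Sur(B,G_\pi)\xrightarrow{\ \beta^*\ }\Sur(H,G_\pi)\longrightarrow\Sur(T,G_\pi)
\end{equation}
are bijections, by counting.

For a global representation $P$ of $\cV$, define another one by
\[
P^B(H)=P(B\times H_{\pi'}).
\]
This makes sense because $B\times H_{\pi'}$ is a quotient of $T_\pi\times T_{\pi'}$. We have
\[
(e_G)^B\cong k[\cV(B,G_\pi)]\otimes_k e_{G_{\pi'}}.
\]
Hence $X^B$ is a bounded complex of finitely generated projectives in which only $\pi'$-groups occur.

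A surjection $\beta\colon H\to B$ gives a surjection $(\beta,\mathrm{pr})\colon H\to B\times H_{\pi'}$, whose conjugacy class depends only on that of $\beta$. The formula
\[
x\otimes[\beta]\longmapsto(\beta,\mathrm{pr})^*x\otimes[\beta]
\]
therefore defines a map $P^B\otimes e_B\to P\otimes e_B$, natural in $P$. By \eqref{eq:freeze}, it is an isomorphism for $P=e_G$ with $G\in S$. Consequently
\begin{equation}\label{eq:XB}
X^B\otimes e_B\cong X\otimes e_B.
\end{equation}
If $X^B\simeq0$, this gives the conclusion of (1).

Otherwise, replace $X^B$ by a minimal complex using Lemma \ref{lem:minimal}. Let $G$ have maximal order among the groups occurring in it. Then $G$ is a $\pi'$-group, and we claim that $G^+\in\cV$. Choose a surjection $\alpha\colon T\to G$. For each prime $p$ dividing $|G|$, the space $\Hom(T,\F_p)$ is infinite-dimensional. So there is a homomorphism $\phi\colon T\to Z_G$ whose coordinates at each such $p$ are linearly independent modulo $\alpha^*\Hom(G,\F_p)$. No non-trivial linear combination of these coordinates vanishes on $\ker\alpha$. Hence $\phi(\ker\alpha)=Z_G$, and $(\alpha,\phi)\colon T\to G^+$ is onto. This proves the claim.

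By Proposition \ref{prop:split}, $e_{G^+}$ is a retract of a shift of $X^B\otimes e_{G^+}$. Put $A=B\times G^+\in\cV$. The two factors have coprime orders, so $e_A\cong e_B\otimes e_{G^+}$. Tensoring with $e_B$ and using \eqref{eq:XB} gives the conclusion of (2).
\end{proof}

\begin{corollary}\label{cor:local}
Let $\sfJ$ be a proper thick ideal of $\sfK(\cU)$ with $\cV(\sfJ)=\Quot(T)$ for a pronilpotent group $T$. Then $\sfJ\subseteq\sfP_T$, and for every $X\in\sfP_T$ there is $B\in\cV(\sfJ)$ with $X\otimes e_B\in\sfJ$.
\end{corollary}

\begin{proof}
Suppose that $Y\in\sfJ$ and $Y(T)\not\simeq0$. Theorem \ref{thm:local}(2) and Lemma \ref{lem:restrict} give $e_A\in\sfJ$ for some $A\in\cV(\sfJ)$, which is absurd. The second claim follows from Theorem \ref{thm:local}(1) and the same lemma.
\end{proof}

\section{The thick subcategory theorem}\label{sec:thick}

Throughout this section, $\cU$ is a family of nilpotent groups. We determine the points of the spectrum, then the thick ideals, and finally the topology.

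\subsection{Primes and thick ideals}

\begin{theorem}\label{thm:primes}
The map $\cV\colon\Spc(\sfK(\cU))\to\Dir(\cU)$ is a bijection, with inverse $\Quot(T)\mapsto\sfP_T$.
\end{theorem}

\begin{proof}
Let $\sfP$ be a prime, and let $T$ be any profinite group with $\Quot(T)=\cV(\sfP)$. Such a group exists by Lemma \ref{lem:directed}. Corollary \ref{cor:local} gives $\sfP\subseteq\sfP_T$. It also shows that each $X\in\sfP_T$ satisfies $X\otimes e_B\in\sfP$ for some $e_B\notin\sfP$, so that $X\in\sfP$. Thus $\sfP=\sfP_T$. Surjectivity is part of Lemma \ref{lem:directed}.
\end{proof}

\begin{theorem}\label{thm:thick}
Every thick ideal of $\sfK(\cU)$ is an intersection of primes $\sfP_T$, and hence radical. For $X,Y\in\sfK(\cU)$, we have $X\in\langle Y\rangle$ if and only if $\fsupp(X)\subseteq\fsupp(Y)$.
\end{theorem}

\begin{proof}
Let $\sfI$ be a thick ideal and $X\notin\sfI$. Choose $\sfJ\supseteq\sfI$ as in Proposition \ref{prop:reduce}, and write $\cV(\sfJ)=\Quot(T)$. Corollary \ref{cor:local} shows that $\sfI\subseteq\sfP_T$ and $X\notin\sfP_T$. This proves the first statement.

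If $X\in\langle Y\rangle$, then clearly $\fsupp(X)\subseteq\fsupp(Y)$. Suppose that $X\notin\langle Y\rangle$. By the first statement there is a pro-$\cU$ group $T$ with $Y(T)\simeq0$ and $X(T)\not\simeq0$. Over $\Quot(T)$, Theorem \ref{thm:local} gives a group $B$ for $Y$ and a group $A$ for $X$. Choose a finite quotient $H$ of $T$ which surjects onto both. Then $Y(H)\simeq0$ and $X(H)\not\simeq0$.
\end{proof}

\subsection{The prism}

\begin{theorem}\label{thm:prism}
The bijection of Theorem \ref{thm:primes} is a homeomorphism for the constructible topology. For pro-$\cU$ groups $T$ and $T'$, the following are equivalent:
\begin{enumerate}
\item $\sfP_T\subseteq\sfP_{T'}$;
\item $\Quot(T')\subseteq\Quot(T)$, and these families contain the same $p$-groups for each $p\in\pi(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map is a continuous bijection from a compact space to a Hausdorff space, so it is a homeomorphism.

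Assume (2) and let $X\in\sfP_T$. By Theorem \ref{thm:local}(1), there is a $\pi(T)$-group $B\in\Quot(T)$ such that $X\otimes e_B$ is acyclic on $\Quot(T)$. It is then acyclic at $T'$. The group $T'$ surjects onto each Sylow subgroup of $B$, and hence onto $B$.  So $e_B(T')\neq0$ and $X(T')\simeq0$.

Assume (1). Testing on the objects $e_G$ gives $\Quot(T')\subseteq\Quot(T)$. Let $p\in\pi(T)$, and let $G\in\Quot(T)$ be a $p$-group. The intersection $N$ of the finitely many members of $\cN_G(T)$ is open, and $B=T/N$ is a subdirect product of copies of $G$. Any member of $\cN_B(T)$ is therefore an intersection of members of $\cN_G(T)$. It contains $N$ and has the same index, so $\cN_B(T)=\{N\}$. It follows that the cone of the augmentation $c_B\to\unit$ lies in $\sfP_T$, and hence in $\sfP_{T'}$. This forces $\cN_B(T')\neq\varnothing$, so $T'\twoheadrightarrow B\twoheadrightarrow G$.
\end{proof}

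By Recollection \ref{rec:spc}, this determines the topology of the spectrum and its Thomason subsets. Theorems \ref{thmx:A} and \ref{thmx:B} are proved.

\subsection{Examples}

For $p$-groups, the finitely generated thick ideals can be described without reference to profinite groups.

\begin{corollary}\label{cor:pgroups}
Let $\cU$ be a family of finite $p$-groups. The assignment $\langle X\rangle\mapsto\fsupp(X)$ is a bijection from the finitely generated thick ideals of $\sfK(\cU)$ to the subsets $S\subseteq\cU$ with the following properties:
\begin{enumerate}
\item $S$ is a finite Boolean combination of sets $\{H\in\cU\mid H\twoheadrightarrow G\}$;
\item there is an integer $m$ such that $S$ contains every $H\in\cU$ which needs at least $m$ generators and has a quotient in $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Injectivity is Theorem \ref{thm:thick}. A directed family $\cV$ is the limit of the points $\Quot(H)$ as $H$ runs through $\cV$. So the clopen subsets $\hat S\subseteq\Dir(\cU)$ correspond to the sets $S$ satisfying (1), and $\cV\in\hat S$ if and only if all sufficiently large members of $\cV$ lie in $S$.

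By Recollection \ref{rec:spc} and Theorem \ref{thm:prism}, $\hat S$ is a support exactly when the following holds: if $\cV'\subseteq\cV$, the family $\cV$ has unbounded rank, and $\cV'\in\hat S$, then $\cV\in\hat S$. This condition follows at once from (2).

If (2) fails, choose for each $m$ a group $H_m\notin S$ needing at least $m$ generators, with a quotient $H_m'\in S$. The space $\Dir(\cU)$ is compact and metrizable. Along a subsequence, $\Quot(H_m)$ and $\Quot(H'_m)$ therefore converge to families $\cV\supseteq\cV'$. Then $\cV$ has unbounded rank, $\cV'\in\hat S$ and $\cV\notin\hat S$.
\end{proof}

\begin{example}\label{ex:abelian}
Let $\cU$ be the family of finite abelian $p$-groups, and put $r_i(G)=\dim_{\F_p}p^{i-1}G/p^iG$. We have $G\twoheadrightarrow H$ if and only if $r_i(G)\geqslant r_i(H)$ for all $i$. Taking suprema over a directed family gives
\[
\Spc(\sfK(\cU))\cong\{r=(r_1\geqslant r_2\geqslant\cdots)\mid r_i\in\N\cup\{\infty\}\}.
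\]
The constructible topology is induced from the product of the one-point compactifications $\N\cup\{\infty\}$. The inclusions are
\[
\sfP_r\subseteq\sfP_{r'}\iff r=r',\ \text{ or }\ r_1=\infty\text{ and }r'_i\leqslant r_i\text{ for all }i.
\]
The points with $r_1<\infty$ are the finitely generated $\Z_p$-modules. The sequences $(\infty,\dots,\infty,0,0,\dots)$ form an infinite chain, in agreement with the infinite Krull dimension found in \cite{BBPSW2}.
\end{example}

\part{Beyond nilpotence}

In this part $\cU$ is a multiplicative global family containing a non-nilpotent group, except in the final corollary. Section \ref{sec:graphs} realizes directed cycles inside $\cU$. Section \ref{sec:exotic} uses them to construct primes that no group can see.

\section{Graphs in groups}\label{sec:graphs}

We will attach a directed graph to every pro-$\cU$ group, in such a way that its vertices and edges span projective global representations. All the groups we need are built from one Frobenius group.

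\begin{lemma}\label{lem:frobenius}
There are primes $p\neq\ell$ and a non-trivial simple $\F_p[\Z/\ell]$-module $M$ such that $F=M\rtimes\Z/\ell$ lies in $\cU$.
\end{lemma}

\begin{proof}
Let $F\in\cU$ be non-nilpotent of least order. Its proper subgroups are nilpotent. By Schmidt's theorem \cite[Satz III.5.2]{Hup}, $F=M\rtimes Q$ for a $p$-group $M$ and a cyclic $\ell$-group $Q$, with $p\neq\ell$. The quotients of $F$ by its centre and by its Frattini subgroup are not nilpotent, so both subgroups are trivial. Hence $M$ is elementary abelian. The subgroup $M\rtimes Q^\ell$ is nilpotent, so $Q^\ell$ is central and therefore trivial. By Maschke's theorem $M$ has a non-trivial simple submodule, and by minimality this submodule is $M$.
\end{proof}

\begin{construction}
A \emph{configuration} is a finite set $\Sigma$ with a subspace $\Omega\subseteq\F_\ell^\Sigma$ in which every non-zero vector has at least three non-zero coordinates. The supports of the non-zero vectors of $\Omega$ are the \emph{blocks} of $\Sigma$. We put
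\[
G(\Sigma)=M^\Sigma\rtimes\Omega^\perp\leqslant F^\Sigma.
\]
This group lies in $\cU$. A subset $\Sigma'\subseteq\Sigma$ is a configuration with subspace $\Omega\cap\F_\ell^{\Sigma'}$, and its blocks are the blocks of $\Sigma$ contained in it. Projection gives a surjection $G(\Sigma)\to G(\Sigma')$, whose kernel we denote by $N_{\Sigma'}$.
\end{construction}

\begin{lemma}\label{lem:config}
Let $\Sigma$ be a configuration.
\begin{enumerate}
\item A normal subgroup $N\trianglelefteq G(\Sigma)$ has a quotient with trivial centre if and only if $N=N_{\Sigma'}$ for some $\Sigma'\subseteq\Sigma$. The subset $\Sigma'$ is unique.
\item An isomorphism $G(\Sigma)\to G(\Sigma_1)$ induces a bijection $\theta\colon\Sigma\to\Sigma_1$ which matches blocks with blocks. The isomorphism carries $N_{\Sigma'}$ to $N_{\theta(\Sigma')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=\Omega^\perp$, and let $\chi_x\colon V\to\F_\ell$ be the coordinate at $x\in\Sigma$. The linear relations among the $\chi_x$ are the vectors of $\Omega$, so the $\chi_x$ are non-zero and pairwise non-proportional. The factors $M_x$ of $M^\Sigma$ are therefore non-trivial, simple and pairwise non-isomorphic $\F_p[V]$-modules. Since $V$ acts faithfully and without non-zero fixed vectors, $G(\Sigma)$ has trivial centre. The same holds for each $G(\Sigma')$.

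(1) If $N$ is normal, then $N\cap M^\Sigma=M^{\Sigma\setminus\Sigma'}$ for a unique subset $\Sigma'$. The image $\bar N$ of $N$ in $M^{\Sigma'}\rtimes V$ meets $M^{\Sigma'}$ trivially. It is thus an $\ell$-group which centralizes $M^{\Sigma'}$. The centralizer of $M^{\Sigma'}$ is $M^{\Sigma'}\times V_0$, where $V_0=\bigcap_{x\in\Sigma'}\ker\chi_x$. So $\bar N\leqslant V_0$. As $V_0$ is central, the quotient has trivial centre exactly when $\bar N=V_0$, that is, when $N=N_{\Sigma'}$.

(2) The $M_x$ are the minimal normal subgroups inside the normal Sylow $p$-subgroup. So an isomorphism induces a bijection $\theta$, together with a linear isomorphism $V\to V_1$ on the quotients by the Sylow $p$-subgroups. The latter takes $\ker\chi_x$ to $\ker\chi_{\theta(x)}$, because these are the images of the centralizers of $M_x$ and $M_{\theta(x)}$. Hence $\theta$ identifies the two spaces of relations up to rescaling coordinates, and so it matches blocks. The last claim follows from the proof of (1).
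\end{proof}

Suppose that we are given groups $G_0,G_1\in\cU$ and characteristic subgroups $K_s,K_t\leqslant G_1$ with $G_1/K_s\cong G_0\cong G_1/K_t$. For a pro-$\cU$ group $T$, define a directed graph $\Gamma(T)$ with vertex set $\cN_{G_0}(T)$ and edge set $\cN_{G_1}(T)$. The source and target of an edge $N$ are the preimages of $K_s$ and $K_t$ under any isomorphism $T/N\cong G_1$. This is natural in surjections, so it defines maps of global representations
\[
s,t\colon c_{G_1}\longrightarrow c_{G_0}.
\]

\begin{proposition}\label{prop:cycles}
One can choose $G_0,G_1,K_s,K_t$ so that, for every $n\geqslant3$, there is a group $T_n\in\cU$ for which $\Gamma(T_n)$ is a directed cycle of length $n$.
\end{proposition}

\begin{proof}
Let $\Sigma_n$ be the disjoint union of sets $Q_i$ and $P_i$ for $i\in\Z/n$, where $Q_i$ is an ordered set of size four and $P_i$ has size five. Let $\Omega_n$ consist of the vectors which, for some scalars $u_i,w_i\in\F_\ell$, have constant value $w_i$ on $P_i$ and the values
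\begin{equation}\label{eq:code}
(u_i+w_i,\ \ u_i+w_{i-1},\ \ u_i+w_{i-1},\ \ u_i)
\end{equation}
on $Q_i$. If some $w_i$ is non-zero, the support contains $P_i$. Otherwise it is a union of sets $Q_i$. So $\Sigma_n$ is a configuration, and its blocks of size four are exactly the $Q_i$. Put
\[
T_n=G(\Sigma_n),\qquad E_i=Q_i\cup P_i\cup Q_{i+1}.
\]

The vectors supported in $Q_i$ are those in which only $u_i$ may be non-zero. The vectors supported in $E_i$ are those in which only $u_i$, $u_{i+1}$ and $w_i$ may be non-zero. Hence the configurations $Q_i$ and $E_i$ do not depend on $i$ or $n$. Define $G_0=G(Q_i)$ and $G_1=G(E_i)$, and let $K_s$ and $K_t$ be the subgroups $N_{Q_i}$ and $N_{Q_{i+1}}$ of $G_1$.

By \eqref{eq:code}, some block of $E_i$ meets $Q_i$ in exactly one point, while every block of $E_i$ meets $Q_{i+1}$ in an even number of points. So a bijection of $E_i$ which matches blocks cannot exchange $Q_i$ and $Q_{i+1}$. By Lemma \ref{lem:config}(2), $K_s$ and $K_t$ are characteristic.

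It remains to compute $\Gamma(T_n)$. By Lemma \ref{lem:config}, its vertices correspond to the subsets $\Sigma'\subseteq\Sigma_n$ with $G(\Sigma')\cong G_0$. Such a subset is a block of size four, so the vertices are the $Q_i$.

Now suppose that $G(\Sigma')\cong G_1$. Then $\Sigma'$ has thirteen elements and contains two blocks $Q_i$ and $Q_j$ of size four. It also contains a block which is not a union of blocks of size four. A vector with this last block as its support has $w_m\neq0$ for some $m$, so $P_m\subseteq\Sigma'$. Counting gives $\Sigma'=Q_i\cup Q_j\cup P_m$, and hence $w_h=0$ for $h\neq m$. By \eqref{eq:code}, this vector is non-zero on both $Q_m$ and $Q_{m+1}$. Therefore $\Sigma'=E_m$. The edges are thus the $E_m$, and $E_m$ runs from $Q_m$ to $Q_{m+1}$.
\end{proof}

\section{Continuity in the coefficients and exotic primes}\label{sec:exotic}

Fix the data of Proposition \ref{prop:cycles}, and define objects of $\sfK(\cU)$ by
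\[
X_\infty=\cone(s),\qquad X_\lambda=\cone(t-\lambda s)\quad(\lambda\in k).
\]
We will construct primes which treat these objects as no group does.

\subsection{A specialization criterion}

We use the following theorem of Gallauer \cite[Proposition 8.2]{Gal}; see also \cite[\S2]{BBB}. If an essentially small tt-category $\sfK$ is a filtered colimit of tt-categories $\sfK_i$, then the natural map $\Spc(\sfK)\to\lim_i\Spc(\sfK_i)$ is a homeomorphism.

\begin{proposition}\label{prop:specialize}
Let $\Lambda,\Lambda'\subseteq k$. Suppose that for every finitely generated subring $R\subseteq k$ there are a homomorphism $\phi\colon R\to L$ to a field and an integer $n\geqslant3$ such that
\[
\phi(\lambda)^n=1\quad(\lambda\in\Lambda\cap R),\qquad\qquad \phi(\lambda)^n\neq1\quad(\lambda\in\Lambda'\cap R).
\]
Then some prime of $\sfK(\cU)$ contains $X_\infty$ and all $X_\lambda$ with $\lambda\in\Lambda'$, and contains no $X_\lambda$ with $\lambda\in\Lambda$.
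\end{proposition}

\begin{proof}
To obtain integral models, we work with surjections themselves and not with their conjugacy classes. For a commutative ring $R$, consider contravariant functors from groups in $\cU$ and all surjections to $R$-modules. Put $\tilde e_G=R[\Sur(-,G)]$, and let $\mathcal{P}_R$ be the category of retracts of finite sums of these functors. As in Lemma \ref{lem:tensor}(1), but now with no averaging, we have
\[
\tilde e_G\otimes_R\tilde e_H\cong\bigoplus_W\tilde e_W.
\]
So the bounded homotopy category $\widetilde\sfK_R$ of $\mathcal{P}_R$ is a tt-category, and base change along ring maps gives tt-functors.

Let $R$ run through the finitely generated subrings of $k$ in which $|\Aut(G_0)|$ and $|\Aut(G_1)|$ are invertible. A bounded complex, chain map or homotopy over $\mathcal{P}_k$ is given by finitely many matrices with entries in the spaces $k[\Sur(G,H)]$, subject to finitely many equations. Each is therefore defined over some $R$. Hence $\widetilde\sfK_k=\colim_R\widetilde\sfK_R$, and
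\[
\Spc(\widetilde\sfK_k)\cong\lim_R\Spc(\widetilde\sfK_R).
\]

For $j=0,1$, the functor $R[\cN_{G_j}(-)]$ consists of the $\Aut(G_j)$-coinvariants of $\tilde e_{G_j}$, so it lies in $\mathcal{P}_R$. The objects $X_\infty$ and $X_\lambda$ for $\lambda\in R$ are thus defined in $\widetilde\sfK_R$, compatibly with base change. Let $Z_R\subseteq\Spc(\widetilde\sfK_R)$ be the set of primes which contain $X_\infty$ and all $X_\lambda$ with $\lambda\in\Lambda'\cap R$, and no $X_\lambda$ with $\lambda\in\Lambda\cap R$. This set is closed in the constructible topology.

We claim that $Z_R$ is non-empty. Take $\phi$ and $n$ as in the hypothesis. Then $P\mapsto P(T_n)\otimes_RL$ defines a tt-functor $\widetilde\sfK_R\to\sfD(L)$, whose kernel is prime. Since $\Gamma(T_n)$ is a directed $n$-cycle, this functor sends $s$ to an isomorphism. It sends $X_\lambda$ to the cone of multiplication by $\sigma-\phi(\lambda)$ on $L[\sigma]/(\sigma^n-1)$. This cone vanishes exactly when $\phi(\lambda)^n\neq1$. So the kernel lies in $Z_R$.

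The $Z_R$ form a cofiltered system of non-empty compact Hausdorff spaces, so their limit is non-empty. This gives a prime of $\widetilde\sfK_k$ with the required properties. Finally, $e_G$ consists of the coinvariants of $\tilde e_G$ under inner automorphisms, so it lies in $\mathcal{P}_k$. We obtain a tt-functor $\sfK(\cU)\to\widetilde\sfK_k$, and we pull the prime back along it.
\end{proof}

\subsection{Counterexamples}

\begin{theorem}\label{thm:exotic}
Put $X=X_2$ and $Y=X_\infty\oplus X_0\oplus X_{-2}$.
\begin{enumerate}
\item If $T$ is a pro-$\cU$ group with $Y(T)\simeq0$, then $X(T)\simeq0$.
\item Some prime of $\sfK(\cU)$ contains $Y$ and not $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The vanishing of $X_\infty(T)$ and $X_0(T)$ says that the source and target maps of $\Gamma(T)$ are bijective. So $\sigma=ts^{-1}$ permutes the vertices. Decomposing into orbits, $c_{G_0}(T)$ is a direct sum of modules $k[\sigma]/(\sigma^m-1)$ and $k[\sigma^{\pm1}]$. The vanishing of $X_{-2}(T)$ says that $\sigma+2$ acts invertibly, which excludes the summands $k[\sigma^{\pm1}]$. On the remaining summands $\sigma-2$ is invertible, because $2^m\neq1$ in $k$. Hence $X(T)\simeq0$.

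(2) We apply Proposition \ref{prop:specialize} with $\Lambda=\{2\}$ and $\Lambda'=\{0,-2\}$. Let $R\subseteq k$ be finitely generated. By the Nullstellensatz, $R$ maps to a number field, and hence to a ring of integers with one non-zero integer inverted. So $R$ maps to a field of characteristic $q$ for every sufficiently large prime $q$.

Choose a large odd prime $n$ and a prime $q$ dividing $2^n-1$. The order of $2$ modulo $q$ is $n$, so $q>n$. Thus $R$ maps to a field of characteristic $q$. In this field $2^n=1$, while $(-2)^n=-1\neq1$ and $0^n\neq1$.
\end{proof}

For nilpotent families, Theorem \ref{thmx:A} shows that the spectrum is independent of $k$ and has at most $2^{\aleph_0}$ points. Both statements fail in the present setting.

\begin{proposition}\label{prop:many}
Let $\mathcal{B}$ be a transcendence basis of $k$ over $\Q$. For every $\Lambda\subseteq\mathcal{B}$ there is a prime $\sfP$ of $\sfK(\cU)$ with $\{\lambda\in\mathcal{B}\mid X_\lambda\notin\sfP\}=\Lambda$. In particular, there are at least $2^{|\mathcal{B}|}$ primes.
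\end{proposition}

\begin{proof}
Put $\Lambda'=\mathcal{B}\setminus\Lambda$, and let $R\subseteq k$ be finitely generated. The set $\mathcal{B}\cap R$ is finite and algebraically independent. By Chevalley's theorem, the restrictions of homomorphisms $R\to\C$ fill out a set containing a non-empty Zariski open subset of $\C^{\mathcal{B}\cap R}$. A product of infinite subsets of $\C$ is Zariski dense. So some $\phi\colon R\to\C$ sends $\Lambda\cap R$ to roots of unity and $\Lambda'\cap R$ to integers greater than one. Choose $n\geqslant3$ divisible by the orders of these roots of unity, and apply Proposition \ref{prop:specialize}.
\end{proof}

This proves Theorem \ref{thmx:C}. We finish with Theorem \ref{thmx:D}.

\begin{corollary}\label{cor:dichotomy}
For any multiplicative global family, the four conditions of Theorem \ref{thmx:D} are equivalent. They all fail for the family of all finite groups.
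\end{corollary}

\begin{proof}
Condition (1) implies (2) and (3) by Theorems \ref{thm:thick} and \ref{thm:primes}, and (3) implies (4). If (1) fails, take $X$ and $Y$ as in Theorem \ref{thm:exotic}. Then $\fsupp(X)\subseteq\fsupp(Y)$ but $X\notin\langle Y\rangle$, so (2) fails. Moreover $\supp(X)\setminus\supp(Y)$ is a non-empty constructible set containing no $\sfP_T$, so (4) fails.
\end{proof}

\begin{remark}
The two halves of the paper fit together as follows. The groups $G_0$ and $G_1$ have trivial centre, so the cycle of Lemma \ref{lem:cycle} has no analogue for them. This is what allows $s\colon c_{G_1}\to c_{G_0}$ to be an isomorphism at arbitrarily large groups of arbitrarily large rank. For $p$-groups, Corollary \ref{cor:pgroups} excludes such behaviour: an object which vanishes at a group of large rank vanishes at all of its quotients.
\end{remark}

\end{document}
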